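# Spin-Resolved Asymptotics of Ground State Degeneracies in the Kronecker Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the entropy of Kronecker quiver quantum mechanics depends on spin. Let the ranks $M,N$ be coprime, with $N/M$ tending to any ratio inside the cone of bound states. We prove that the number of ground states with spin of order $M^2$ is $\exp(M\mathcal S+o(M))$, and we give a formula for $\mathcal S$. The formula is algebraic up to one integration at integral ratios, and reduces to dilogarithms at ratio one. Near the leading Regge trajectory the entropy obeys the Cardy formula with central charge two, at every ratio.

## 1 Introduction

Entropy at fixed energy and spin reveals more about a system than entropy at fixed energy alone. For a string, the spin is bounded by the square of the mass, and the growth of states below this bound counts the oscillator fields. BPS particles in four-dimensional $\mathcal N=2$ field theories can also have exponential degeneracies [7] and lie on Regge trajectories [6]. It is therefore natural to ask how their entropy is distributed in spin.

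The simplest setting for this question is the Kronecker model, a quiver with two nodes of ranks $M,N$ joined by $k\ge3$ arrows. Its bound states are dense in the cone
$$r_-<N/M<r_+,\qquad r_\pm=\tfrac12\big(k\pm\sqrt{k^2-4}\big).$$

A conjecture of Douglas, formulated by Weist [2], says that the number of ground states grows as $e^{MS(r)}$ when $N/M\to r$. Weist computed $S(1)$. Córdova and Shao [1] computed the slope function $S(r)$ at integral $r$, assuming a claim about a saddle point, and conjectured that $e^{S(r)}$ is algebraic for rational $r$ (see also [5]). For coprime ranks, Okada recently proved the existence and continuity of $S(r)$ [3], and then the algebraicity conjecture [4].

These results sum over spin. The spin content is known recursively at each finite rank [9], satisfies a $q$-difference equation at ratio one [10], and stabilizes at fixed depth below the maximal spin [8]. The maximal spin is
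$$J_{\max}\simeq\tfrac12DM^2,\qquad D=kr-r^2-1 .$$
To our knowledge, the growth rate at spin a fixed fraction of $J_{\max}$ has not been determined at any ratio.

Our main result, stated in §2, determines it at every real ratio in the open cone. We show that
$$F(r,t)=\lim\frac1M\log\operatorname{Tr}\,e^{tJ_3/M}$$
exists, and we express it through the self-intersections of an explicit family of plane curves. Its Legendre transform $\mathcal S(r,j)$ is the entropy at $J_3\simeq jM^2$. The slope function is the single value $S(r)=F(r,0)$, and the proof does not use [3, 4].

In §3 we evaluate $F$ at all integral ratios. In §4 we prove the main theorem by rewriting the wall-crossing formula as the partition function of a gas of hard rods. In §5 we study large spin. The resulting picture is as follows.

- The entropy is largest at $j=0$, and any spin of order $M^2$ is exponentially rare.
- At $r=1$ the loss of entropy at small $j$ is proportional to $|j|^{4/3}$, so it is not Gaussian.
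- At every ratio, the logarithm of the number of states at depth $n=\epsilon M^2$ below $J_{\max}$ is $2\pi\sqrt{n/3}$, up to corrections exponentially small in $\epsilon^{-1/2}$. This is Cardy growth with $c=2$, which a dual string of the kind proposed in [1] would have to reproduce.

We treat coprime ranks and leading exponential order only.

## 2 Kronecker Models and Their Refined Indices

For coprime $M,N$, the moduli space $\mathcal M_{M,N}$ of stable representations is smooth and projective, has only even cohomology, and has dimension $d=kMN-M^2-N^2+1$ [9, 11]. The number of ground states with $J_3=J$ is $b_J=\dim H^{d+2J}(\mathcal M_{M,N})$, where $J\in d/2+\mathbb Z$. By hard Lefschetz, $b_J=b_{-J}$ is nonincreasing in $|J|$. The refined index is
$$\Omega(M,N;y)=\sum_Jb_J\,y^{2J}.$$

### 2.1 Framed Series

A representation $Y$ consists of $k$ maps $Y_1\to Y_2$. Its dimension vector $\delta=\delta_1e_1+\delta_2e_2$ has slope $\delta_2/\delta_1$. It is semistable if no nonzero subrepresentation has smaller slope. The Euler form is
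$$\chi(\alpha,\beta)=\alpha_1\beta_1+\alpha_2\beta_2-k\alpha_1\beta_2 .$$

Fix $r\in[1,k-1]$ and put $\theta(\delta)=r\delta_1-\delta_2$. A *cut* at $r$ divides the rational slopes into a lower and an upper set meeting at $r$. A rational $r$ has two cuts, $r^+$ and $r^-$, according as $r$ is in the lower or the upper set.

Let $\mathcal T$ consist of the representations whose Harder–Narasimhan slopes are all lower, and $\mathcal F$ of those whose slopes are all upper. Both classes are closed under extensions, $\mathcal T$ under quotients, and $\mathcal F$ under subrepresentations. Every $Y$ has a unique subrepresentation $Y^{\mathcal T}\in\mathcal T$ with quotient in $\mathcal F$.

We use four kinds of framed representations, in the spirit of [12].

| series | representation $Z$ | framing |
|---|---|---|
| $u$ | in $\mathcal T$ | covector on $Z_1$ |
| $\tilde v$ | in $\mathcal T$ | covector on $Z_2$ |
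| $v$ | in $\mathcal F$ | vector in $Z_2$ |
| $\tilde u$ | in $\mathcal F$ | vector in $Z_1$ |

For a covector, the largest subrepresentation that it annihilates must lie in $\mathcal F$. For a vector, the quotient by the subrepresentation that it generates must lie in $\mathcal T$.

These are the stability conditions for an acyclic quiver with an extra node of rank one, after moving $r$ slightly to a generic value. The moduli spaces are therefore smooth and projective with even cohomology [9, 11]. We write $\mathcal N_\delta$ for the first one, which has dimension $\delta_1-\chi(\delta,\delta)$. Let $u_\delta(y)$ be its Poincaré polynomial, centered to be symmetric under $y\to1/y$, and put
$$u=\sum_\delta u_\delta(1)\,x_1^{\delta_1}x_2^{\delta_2}.$$
The other three series are defined in the same way.

The definitions show that $\theta$ is bounded on all four supports, and that
$$\begin{aligned}u&=1+x_1+O(x_2),&\quad 0\le\theta\le r\ &\text{ on its support},\\ v&=1+x_2+O(x_1),& -1\le\theta\le0\ &\text{ on its support}.\end{aligned}\tag{2.1}$$
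A general representation with $\chi(\delta,\delta)<0$ is semistable [13]. Hence $\mathcal N_\delta\neq\emptyset$ whenever $\delta$ is large, $\delta$ has lower slope and $\delta-e_1$ has upper slope.

In §4.1 we show that
$$u\tilde u=1+x_1v^k,\qquad v\tilde v=1+x_2u^k .\tag{2.2}$$
These are rank two cluster exchange relations. They determine the four series order by order: take logarithms and separate the lower slopes from the upper ones.

Coefficientwise, (2.2) gives $u\le1+x_1v^k$ and $v\le1+x_2u^k$. Thus $u_\delta(1)\le C^{\delta_1+\delta_2}$ uniformly in the cut, and all four series converge wherever $u$ does. Put
$$x_1=e^s,\quad x_2=e^w,\quad \zeta=s+rw,\qquad \zeta_c=-\limsup_\delta\ \delta_1^{-1}\log u_\delta(1).$$
Then $\zeta_c$ is finite. By (2.1), $u$ converges for $\zeta<\zeta_c$ and diverges for $\zeta>\zeta_c$. On the half-plane $\zeta<\zeta_c$ define
$$f=w+k\log u,\qquad g=s+k\log v .$$

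### 2.2 Asymptotics of $\Omega(M,N;y)$

**Theorem 1.** *Let $r_-<r<r_+$ and $t\in\mathbb R$. Along any sequence of coprime ranks with $M\to\infty$ and $N/M\to r$, the limit*
$$F(r,t)=\lim\frac1M\log\Omega\big(M,N;e^{t/2M}\big)$$
*exists and is independent of the sequence. It is jointly continuous in $(r,t)$. As a function of $t$ it is even, convex and $C^1$, with a strict minimum at $t=0$.*

*Let $1\le r\le k-1$ and take any cut at $r$. For each $t>0$, exactly one pair of points $\pi_\pm=(s_\pm,w_\pm)$ in the half-plane $\zeta<\zeta_c$ satisfies*
$$\pi_+-\pi_-=kt\,(r,-1),\qquad f(\pi_+)=f(\pi_-),\qquad g(\pi_+)=g(\pi_-).\tag{2.3}$$
*Put $\sigma(r,t)=-\zeta(\pi_\pm)$. Then*
$$F(r,t)=\frac1t\int_0^t\sigma(r,t')\,dt',\qquad F(r,0)=-\zeta_c .\tag{2.4}$$

Geometrically, $(f,g)$ maps each line of constant $\zeta$ to a plane curve, and (2.3) is a double point of that curve.

**Theorem 2.** *Along the same sequences, if $J/M^2\to j$ with $|j|<D/2$, then*
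$$\frac1M\log b_J\longrightarrow\mathcal S(r,j)=\min_t\,\big[F(r,t)-tj\big].$$

*Proof, given Theorem 1.* The upper bound follows from $b_J\le e^{-tJ/M}\Omega(M,N;e^{t/2M})$.

For the lower bound take $j\ge0$. Since $Dt/2\le F(r,t)\le F(r,0)+Dt/2$ for $t\ge0$, the derivative $\partial_tF$ increases continuously from $0$ to $D/2$. Given $j<j'<D/2$, choose $t$ with $\partial_tF=j'$, and weight the states by $e^{tJ_3/M}$. Differentiability of $F$ and the exponential Chebyshev inequality give $J_3/M^2\to j'$ in probability.

There are only $O(M^2)$ values of $J_3$. Hence some $J'=(j'+o(1))M^2$ has $\log b_{J'}\ge M(\mathcal S(r,j')-o(1))$. Now use $b_J\ge b_{J'}$ and let $j'\downarrow j$. ∎

### 2.3 Constraints from Symmetry

Duality and mutation give isomorphisms $\mathcal M_{M,N}\cong\mathcal M_{N,M}\cong\mathcal M_{N,kN-M}$ [2, 10]. For the refined slope they imply
$$F(r,t)=rF(1/r,rt)=rF(k-1/r,rt),\qquad F(r,t)=F(k-r,t).\tag{2.5}$$
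The iterates of $[1,k-1]$ under $r\mapsto k-1/r$ tile $(r_-,r_+)$. It therefore suffices to treat sequences with $1<N/M<k-1$. The last identity in (2.5) matches the two one-sided limits where tiles meet.

## 3 Explicit Calculations of the Refined Slope

### 3.1 Integral Ratios

Let $r\in\{1,\dots,k-1\}$, and take the cut $r^+$. For $\kappa>0$ the polynomial $\xi^r+\kappa(1+\xi)^k$ has simple roots. Let $\xi_1,\dots,\xi_{k-r}$ be those which tend to infinity as $\kappa\to0$, and put
$$A_\kappa(\xi)=\prod_{i=1}^{k-r}(1-\xi/\xi_i),\qquad \xi_\pm=e^{\mp kt/2}\,\frac{\sinh(rt/2)}{\sinh((k-r)t/2)} .$$
We claim that
$$\sigma(r,t)=-\log\kappa-kr\log A_\kappa(-1),\tag{3.1}$$
where $\kappa$ is the smallest positive solution of
$$A_\kappa(\xi_-)=e^tA_\kappa(\xi_+).\tag{3.2}$$
In particular, $e^{\sigma}$ is algebraic over $\mathbb Q(e^t)$.

To derive this, put $z=e^\zeta=x_1x_2^r$. By (2.1), $v=1+\xi$ with $\xi=x_2h(z)$, for a series $h=1+\cdots$ with nonnegative coefficients. So $\kappa=zh(z)^r$ increases from zero with $z$, and
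$$u\tilde u=1+\kappa\,\xi^{-r}(1+\xi)^k .$$
At fixed $z$, both $\xi^ru$ and $\tilde u$ are polynomials in $\xi$. They tend to $\xi^r$ and $1$ as $z\to0$, so $\tilde u=A_\kappa$.

At $\xi=-1$, the two equations (2.2) give $u\tilde u=1$ and $u^k=h$. Thus $z=\kappa A_\kappa(-1)^{kr}$, which is (3.1).

In (2.3), the displacement multiplies $\xi$ by $e^{-kt}$. Equality of $g$ means that $\xi^{-r}(1+\xi)^k$ takes the same value at both points, and this fixes $\xi_\pm$. Equality of $f$ then becomes (3.2). The uniqueness in Theorem 1 selects the smallest solution.

For small $\kappa$, separating positive powers of $\xi$ in $\log(u\tilde u)$ gives
$$-k\log A_\kappa(-1)=(k-r)\sum_{n\ge1}\frac{(-1)^{n-1}}{n}\binom{kn}{rn}\kappa^n .$$
This is the generating function of [1]. So (3.1) is the function that Córdova and Shao evaluate at a saddle point, and (3.2) says where to evaluate it at nonzero spin fugacity.

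### 3.2 The Ratio $r=1$

By (2.5) we may take $r=k-1$. Then $A_\kappa=1+\omega\xi$ and $\kappa=\omega(1-\omega)^{-k}$, and (3.2) is linear in $\omega$. We find
$$\sigma(1,t)=-\log\omega-k(k-2)\log(1-\omega),\qquad \omega=\frac{\sinh^2(t/2)}{\sinh^2((k-1)t/2)} .$$
Define
$$\ell(t)=-\int_0^t\log(1-e^{-x})\,dx=\frac{\pi^2}6-\operatorname{Li}_2(e^{-t}).$$
Integrating $\sigma$ gives, for $t>0$,
$$tF(1,t)=\frac{k-2}2t^2+2\ell(t)-2(k-1)\,\ell\big((k-1)t\big)+(k-2)\,\ell(kt)+k\,\ell\big((k-2)t\big).\tag{3.3}$$

At $t=0$ we recover Weist's value
$$S(1)=(k-1)^2\log\big((k-1)^2\big)-k(k-2)\log\big(k(k-2)\big).$$
The quadratic term in $t$ cancels, and
$$F(1,t)=S(1)+\frac{k(k-1)^2(k-2)}{1440}\,t^4+O(t^6).$$
Consequently, as $j\to0$,
$$S(1)-\mathcal S(1,j)\sim\frac34\left(\frac{360}{k(k-1)^2(k-2)}\right)^{1/3}|j|^{4/3}.$$

## 4 The Refined Slope from Wall-Crossing

We now prove Theorem 1. The polynomials $u_\delta(y)$ are the weights of a gas whose partition function is known exactly. At large fugacity the small particles fail to account for the total, and the deficit measures the weight of one giant particle. This strategy is modeled on the treatment of the giant component in sparse random graphs [14, 15].

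### 4.1 Identities in the Quantum Torus

Let $[\,\cdot\,]$ be the virtual Poincaré function of a stack, with $[\mathbb A^1]=y^2$. To a class $\mathcal A$ of representations attach the series $\sum_\alpha y^{\chi(\alpha,\alpha)}[\mathcal A_\alpha]X^\alpha$, where
$$X^\alpha X^\beta=y^{k(\alpha_2\beta_1-\alpha_1\beta_2)}X^{\alpha+\beta}.$$
The stack of extensions with subobject in $\mathcal A_\alpha$ and quotient in $\mathcal B_\beta$ has class $y^{-2\chi(\beta,\alpha)}[\mathcal A_\alpha][\mathcal B_\beta]$. So forming extensions multiplies series [9, 16].

Let $T,R$ be the series of $\mathcal T,\mathcal F$, and write $X_i=X^{e_i}$. The wall-crossing formula is
$$E(X_2)E(X_1)=TR,\qquad E(x)=\prod_{i\ge0}(1+y^{-1-2i}x).\tag{4.1}$$
The coefficients of $T$ and $R$ are rational in $y$ and regular for $y>1$. Each of $T,R$ is an ordered product of the series $B_\rho(X^\rho)$ of semistable representations on the rays with primitive vectors $\rho$.

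We use the positivity theorem of Meinhardt and Reineke [17] in the following form. The series $B_\rho(x)$ is a product of factors $\prod_{i\ge0}(1\pm y^{a-2i}x^n)^{\pm1}$, with equal signs, and with finitely many factors for each $n\ge1$. Hence
$$B_\rho(y^2x)/B_\rho(x)\ \text{ has coefficients in }\mathbb N[y^{\pm1}].\tag{4.2}$$

Consider $Y\in\mathcal T$ with an arbitrary covector $\phi$ on $Y_1$. Dividing by $(\ker\phi)^{\mathcal T}$ leaves a point of some $\mathcal N_\delta$. Conversely, any extension of such a point by a subobject in $\mathcal T$ arises in this way. Therefore
$$\sum_\alpha y^{2\alpha_1}T_\alpha X^\alpha=T\sum_\delta y^{\delta_1}u_\delta(y)X^\delta .$$
The dual argument gives
$$\sum_\alpha y^{2\alpha_2}R_\alpha X^\alpha=\Big(\sum_\delta y^{\delta_2}v_\delta(y)X^\delta\Big)R,$$
and similarly for $\tilde u,\tilde v$.

Adjoin $U=X^{e_2/k}$ and $V=X^{e_1/k}$. These identities become
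$$\mathcal U:=T^{-1}UT=\sum_\delta u_\delta(y)X^{\delta+e_2/k},\qquad \mathcal V:=RVR^{-1}=\sum_\delta v_\delta(y)X^{\delta+e_1/k}.$$
Put $\Theta=E(X_2)^{-1}T=E(X_1)R^{-1}$. Then $\mathcal U=\Theta^{-1}U\Theta$ and $\mathcal V=\Theta^{-1}V\Theta$. This has two consequences.

First, $\mathcal U\mathcal V=y^{2/k}\mathcal V\mathcal U$. To first order at $y=1$, this says
$$g_sf_w-g_wf_s=1.\tag{4.3}$$

Second, since $E(y^2x)=(1+yx)E(x)$,
$$\mathcal U=R\,(1+yX_1)\,U\,R^{-1}=(1+y\mathcal V^k)\,RUR^{-1}.\tag{4.4}$$
At $y=1$ we have $RUR^{-1}=U/\tilde u$, which gives the first equation in (2.2). The second follows by duality.

### 4.2 A Gas of Hard Rods

Put $y=e^{\hbar/2}$ with $\hbar>0$, and divide the real line into cells at the points of $\hbar\mathbb Z$. A *rod* of type $\delta$, where $\delta_2\ge1$, is an interval $I$ made of $L_\delta=1+k\delta_2$ cells. Writing $s_I$ for the midpoint of an interval, we give the rod the weight
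$$a_\delta(I)=u_\delta(y)\,e^{\eta\delta_2+s_I\delta_1}\prod_{\text{cells }c\subset I}(1+e^{s_c})^{-1}.$$

**Proposition 3.** *For every real $\eta$, the total weight of all finite configurations of nonoverlapping rods is $E(e^\eta)$. The identity holds order by order in $e^\eta$.*

*Proof.* Treat $\lambda=e^\eta$ as a formal variable. The quantum torus acts on functions of $x>0$ by
$$(X^\alpha\psi)(x)=\lambda^{\alpha_2}(y^{k\alpha_2}x)^{\alpha_1}\psi(y^{2k\alpha_2}x).$$
At each order in $\lambda$, the operators $R$ and $\mathcal U$ are finite sums. By (4.4), $\psi=R(1/E)$ satisfies $\mathcal U\psi=\lambda^{1/k}\psi$.

Put $\mathcal Z(s)=E(e^s)\psi(e^s)$. In the eigenvalue equation the terms $\delta=0$ and $\delta=e_1$ combine to an empty cell, and we obtain
$$\mathcal Z(s)=\mathcal Z(s+\hbar)+\sum_{\delta_2\ge1}a_\delta\big([s,s+\hbar L_\delta]\big)\,\mathcal Z(s+\hbar L_\delta).\tag{4.5}$$
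On the other hand, with $x=e^s$,
$$\mathcal Z(s)=\sum_\beta R_\beta\,\lambda^{\beta_2}(y^{k\beta_2}x)^{\beta_1}\frac{E(x)}{E(y^{2k\beta_2}x)} .$$
Every nonzero $\beta$ here has $\beta_1<k\beta_2$, so $\mathcal Z(+\infty)=1$. By (4.5) and induction on the order in $\lambda$, $\mathcal Z(s)$ is the partition function of rods in $[s,\infty)$.

As $s\to-\infty$, only the terms with $\beta_1=0$ survive. They sum to $E(\lambda)$. ∎

### 4.3 The Thermodynamic Limit

As $\hbar\to0$,
$$\hbar\log E(e^\eta)\to\Lambda(\eta)=\int_{-\infty}^\eta\log(1+e^s)\,ds .$$
The small rods contribute a local pressure. Define
$$P_\eta(s)=\min\Big\{P:\ \sum_\delta u_\delta(1)\,e^{s\delta_1+\eta\delta_2-L_\delta P}\le1\Big\},\tag{4.6}$$
where the sum includes $\delta=0$ and $\delta=e_1$. Put
$$p_\eta(s)=P_\eta(s)-\log(1+e^s)\ge0,\qquad \zeta_\eta(s)=s+r\big(\eta-kP_\eta(s)\big).$$

The function $P_\eta(s)$ is jointly convex. Its slope in $s$ lies in $[0,1]$, and its slope in $\eta$ lies in $[0,1/k]$. Thus $\zeta_\eta$ is concave in $s$, nondecreasing in $\eta$, at most $\zeta_c$, and decreases at least linearly as $|s|\to\infty$.

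Let $I^0$ be the interval, possibly empty, on which $\zeta_\eta=\zeta_c$. Off $I^0$, equality holds in (4.6). There the points $(s,\eta-kP_\eta(s))$ trace out exactly the level set $f=\eta$ in the half-plane $\zeta<\zeta_c$.

We have $x_1^{\delta_1}x_2^{\delta_2}=e^{\zeta\delta_2/r+s\theta(\delta)/r}$, so (2.1) gives
$$p_\eta(s)\le Ce^{\zeta_\eta(s)/r}\qquad\text{when }\zeta_\eta(s)\le\zeta_c-1.\tag{4.7}$$
In particular $p_\eta$ is integrable. Define
$$\Delta(\eta)=\Lambda(\eta)-\int_{\mathbb R}p_\eta,\qquad \Gamma(\eta,t)=\frac1{kr}\max_{|I|=krt}\int_I\zeta_\eta .$$
Here $\Delta$ is the free energy that small rods fail to supply. The function $\Gamma$ is the gain from placing one long rod optimally. Indeed, for a rod in a bounded region with $\hbar\delta_1\to t>0$, we have $|I|\to krt$ and
$$\hbar\log a_\delta(I)-\int_Ip_\eta=\hbar\log u_\delta(y)+\frac1{kr}\int_I\zeta_\eta+o(1).\tag{4.8}$$

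We must allow the cut to vary with $\hbar$. A sequence of cuts *converges* to our fixed cut if each rational slope is eventually on the same side of both. Then each fixed $u_\delta$ eventually agrees with that of the limit. Call the sequence *tame* if, for every $\epsilon>0$, its coefficients obey $u_\delta(1)\le e^{(\epsilon-\zeta_c)\delta_1}$ once both the index and $\delta_1$ are large. The constant sequence is tame.

**Lemma 4.** *Let $\hbar\to0$ along a convergent sequence of cuts. Below, $u_\delta$ refers to the varying cut, and $\Delta,\Gamma$ to the limit.*

*(a) We have $\Delta(\eta)\ge0$. If $\hbar\delta_1\to t>0$, then $\limsup\hbar\log u_\delta(y)\le\Delta(\eta)-\Gamma(\eta,t)$.*

*(b) Suppose the sequence is tame. For every $\epsilon>0$ there are eventually types $\delta^1,\dots,\delta^m$, with $m\ge0$, such that the numbers $t_i=\hbar\delta^i_1$ satisfy*
$$\sum_i\hbar\log u_{\delta^i}(y)+\Gamma\Big(\eta,\sum_it_i\Big)\ge\Delta(\eta)-\epsilon .$$
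*The sum $\sum t_i$ is bounded in terms of $\eta$. Each $t_i$ is bounded away from zero in terms of $\eta$ and $\epsilon$.*

The proof is in Appendix A.

### 4.4 The Weight of a Giant Rod

For the fixed cut, define
$$\bar F(t)=\limsup_\delta\ \delta_1^{-1}\log u_\delta\big(e^{t/2\delta_1}\big),\qquad \Phi(t)=t\bar F(t).$$
The functions under the limit are even and convex. They are uniformly Lipschitz, because $\dim\mathcal N_\delta=D\delta_1^2+O(\delta_1)$. Hence $\bar F$ is even and convex, with $\bar F(0)=-\zeta_c$ and $\bar F(t)\ge Dt/2$. On $t\ge0$, $\Phi$ is convex and superadditive.

Apply Lemma 4 to the constant sequence. Part (a) bounds $\Phi+\Gamma$ above, and part (b) with superadditivity shows that the bound is attained:
$$\Delta(\eta)=\max_{t\ge0}\ \big[\Phi(t)+\Gamma(\eta,t)\big].\tag{4.9}$$
We now invert this relation.

**A maximizer gives a double point.** Let $\mu=\partial_\eta^+P_\eta$ be the right derivative. On $I^0$ it equals $1/k$. Off $I^0$, differentiating $f=\eta$ gives $k\mu=1-1/f_w$. By (4.3), along the level curve,
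$$\frac{dg}{ds}=\frac1{f_w}>0,\qquad\text{hence}\qquad \mu=-\frac{d\log v}{ds}.\tag{4.10}$$
Along this curve $v\to1+e^\eta$ as $s\to-\infty$, and $v\to1$ as $s\to+\infty$. If $I^0\ne\emptyset$, then $u$ and $v$ converge on the line $\zeta=\zeta_c$. So $f$ and $g$ extend continuously to the ends of $I^0$.

Let $t$ be a maximizer in (4.9), with optimal interval $I$. For $t=0$, take $I$ to be a maximum point of $\zeta_\eta$. With $I$ held fixed, the function
$$\eta'\longmapsto\Phi(t)+\int_{\mathbb R}p_{\eta'}+\frac1{kr}\int_I\zeta_{\eta'}=\text{const}+rt\eta'+\int_{\mathbb R\setminus I}p_{\eta'}$$
is convex. It is at most $\Lambda(\eta')$, with equality at $\eta$. Therefore its derivative there is $\Lambda'(\eta)$:
$$rt+\int_{\mathbb R\setminus I}\mu=\log(1+e^\eta).\tag{4.11}$$

By concavity of $\zeta_\eta$, one of $I,I^0$ contains the other. Let $I^*=[s_-,s_+]$ be the larger. Inserting (4.10) into (4.11) gives $k\log v(s_-)-k\log v(s_+)=s_+-s_-$. In other words,
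$$g\text{ takes equal values at the two ends of }I^*.\tag{4.12}$$

**Every $t>0$ is a maximizer.** Suppose $t<t'$ are maximizers for the same $\eta$, and choose nested optimal intervals. By (4.10), enlarging $I^*$ strictly increases $g(s_+)-g(s_-)$. So (4.12) forces both intervals to lie in $I^0$.

On $[0,t']$ the bracket in (4.9) then equals $t(\bar F(t)-\bar F(0))$. This function is strictly increasing wherever it is positive, so it must vanish on $[0,t']$. Thus the maximizers form either a point, or an interval $[0,t']$ on which $\bar F$ is constant.

The set of maximizers has closed graph in $\eta$. By (4.11) it is locally bounded and tends to $0$ as $\eta\to-\infty$.

As $\eta\to+\infty$, we have $\zeta_\eta(s)\uparrow\zeta_c$ for each $s$, because $f$ is bounded for fixed $s$ and $\zeta$ bounded away from $\zeta_c$. So $\Gamma(\eta,t)\uparrow\zeta_ct$. Since $\Phi(t)\ge Dt^2/2$, it follows that $\Delta\to\infty$. As $\Gamma\le\zeta_ct$, the maximizers also tend to infinity. By connectedness, every $t>0$ occurs.

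**The function $\bar F$ is strictly increasing on $t\ge0$.** By convexity it suffices to exclude $\bar F(t)=\bar F(0)$ for some $t>0$. Suppose this holds, and choose $\eta$ for which $t$ is a maximizer. Then
$$0\le\Delta(\eta)=\Gamma(\eta,t)-\zeta_ct\le0 .$$
So $\Delta(\eta)=0$ and $I^0$ has positive length. By (4.9), $\Delta$ is nondecreasing. Hence $0$ is a maximizer for all $\eta'\le\eta$.

Restrict $f$ and $g$ to the line $\zeta=\zeta_c$. By (2.1) they are analytic, strictly convex functions of $s$. Their asymptotic slopes at $-\infty$ and $+\infty$ are
$$f:\ -\tfrac1r,\ \ k-\tfrac1r,\qquad\qquad g:\ 1-\tfrac kr,\ \ 1 .$$
For $\eta'>\min f$, the ends of $I^0$ are the two solutions $s_\pm(\eta')$ of $f=\eta'$, and they are analytic in $\eta'$. By (4.12), $g(s_+)=g(s_-)$ on an interval of values of $\eta'$, and hence for all $\eta'>\min f$. But as $\eta'\to\infty$,
$$\frac{g(s_-)}{g(s_+)}\to(k-r)\Big(k-\frac1r\Big)=1+\frac{kD}r>1 .$$
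This is a contradiction. In particular, the maximizer in (4.9) is always unique.

**The formula.** Given $t>0$, choose $\eta$ with maximizer $t$. The convex function $\Phi$ touches the differentiable function $\Delta(\eta)-\Gamma(\eta,\cdot)$ from below at $t$. So $\Phi$ is differentiable there, and $-\Phi'(t)$ is the common value of $\zeta_\eta$ at the ends of $I$.

Since $\Phi'(t)\ge\bar F(t)>-\zeta_c$, we have $I^*=I$. Thus the ends of $I$ give a solution of (2.3), with $\sigma=\Phi'$.

Conversely, take any solution of (2.3) and put $\eta=f(\pi_\pm)$. By (4.10), $I^0$ is nonempty and lies between $s_-$ and $s_+$. So $[s_-,s_+]$ is a superlevel interval of $\zeta_\eta$ that satisfies (4.12). There is only one such interval, so $t$ is the maximizer for $\eta$ and $\zeta(\pi_\pm)=-\Phi'(t)$. On this line the strictly convex function $f$ has just one horizontal chord of the given length. This proves uniqueness, and (2.4) for $\bar F$.

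It remains to check differentiability at $t=0$. Put $\partial=\partial_s-r^{-1}\partial_w$. By (2.1), $\partial^2f$ is $k$ times the variance of a variable in $[0,1]$, so $\partial^2f\le k/4$. Also $\partial f$ vanishes somewhere between $\pi_-$ and $\pi_+$, and $f_w\ge1$. Hence
$$|\zeta_\eta'(s_\pm)|=r|\partial f|/f_w\le kr|I|/4 .$$
Concavity of $\zeta_\eta$ now gives $0<\sigma+\zeta_c\le kr|I|^2/4=O(t^2)$. So $\bar F$ is $C^1$ on $\mathbb R$.

**The two cuts at a rational ratio agree.** Let $\rho$ be primitive of slope $r$. Then $T^+=T^-B_\rho$ and $R^-=B_\rho R^+$. So $\mathcal U^+,\mathcal V^+$ are obtained from $\mathcal U^-,\mathcal V^-$ by conjugating with $B_\rho^{-1}$.

Let $\varphi(x^\rho)$ be the series (4.2) at $y=1$. In that limit the conjugation is the shear
$$(s,w)\mapsto(s,w)-k\rho_1\log\varphi\cdot(r,-1).$$
The series $\varphi$ converges wherever $u^+$ does, since $\varphi^{\rho_1}$ is the part of $u^+$ with $\theta=0$.

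The shear translates each line of constant $\zeta$ along itself. It therefore turns a solution of (2.3) for the cut with the smaller $\zeta_c$ into a solution for the other cut, with the same $\zeta$ and $t$. By uniqueness, the two cuts have the same $\sigma$, and hence the same $\bar F$.

### 4.5 Independence of the Sequence

Take any convergent sequence of cuts, with $\hbar\to0$. Lemma 4(a), at the $\eta$ whose maximizer is $t$, gives
$$\limsup\hbar\log u_\delta(y)\le\Phi(t)\qquad\text{whenever }\hbar\delta_1\to t>0.\tag{4.13}$$
Use $u_\delta(1)\le u_\delta(y)$ with $\hbar=t/\delta_1$, and let $t\to0$. This shows that every convergent sequence of cuts is tame.

Now fix $t^*>0$, and apply Lemma 4(b) at the $\eta$ whose maximizer is $t^*$. Let $t_1$ be the largest $t_i$ and put $\tau=\sum t_i$. Up to $o(1)$,
$$\begin{aligned}\Delta-\epsilon&\le\sum_i\hbar\log u_{\delta^i}(y)+\Gamma(\eta,\tau)\le\sum_i\Phi(t_i)+\Gamma(\eta,\tau)\\&\le\tau\bar F(t_1)+\Gamma(\eta,\tau)\le\Phi(\tau)+\Gamma(\eta,\tau)\le\Delta .\end{aligned}$$
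Let $\epsilon\to0$ slowly, so that every inequality becomes tight. Uniqueness of the maximizer forces $\tau\to t^*$. Strict monotonicity of $\bar F$ forces $t_1\to t^*$. Thus there are types $\delta$ with
$$\hbar\delta_1\to t^*,\qquad \hbar\log u_\delta(y)\to\Phi(t^*).\tag{4.14}$$

To pass from these types to a prescribed pair of ranks, we use a comparison proved in Appendix B.

**Proposition 5.** *Let $M,N$ be coprime with $1\le N/M\le k-1$, and take the cut $(N/M)^+$. If $\delta_2\ge1$ and $\delta_1\le M-2k^2$, then for all $n$,*
$$\dim H^{2n}(\mathcal N_\delta)\le\sum_{i\le n}\dim H^{2i}(\mathcal M_{M,N}).$$

Take a sequence as in Theorem 1 with $1<N/M<k-1$, and put $\hbar=t/M$ with $t>0$. Every subsequence has a further subsequence along which the cuts $(N/M)^+$ converge to a cut at $r$. We work along it.

The space $\mathcal N_{(M,N)}$ is a $\mathbb P^{M-1}$-bundle over $\mathcal M_{M,N}$. So $\Omega(M,N;y)\le u_{(M,N)}(y)$, and (4.13) gives
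$$\limsup M^{-1}\log\Omega\le\bar F(t).$$

For the lower bound choose $\delta$ as in (4.14), with $t^*<t$. Eventually Proposition 5 applies, and $\dim\mathcal N_\delta\le\dim\mathcal M_{M,N}$. Summing against $y^{-2n}$ and using Poincaré duality gives
$$\Omega(M,N;y)\ge(1-y^{-2})\,u_\delta(y).$$
Hence $\liminf M^{-1}\log\Omega\ge\Phi(t^*)/t$. Let $t^*\uparrow t$.

The limit is $\bar F(t)$, which does not depend on the cut at $r$. So the whole sequence converges. Evenness and the uniform Lipschitz bound in $t$ extend this to all real $t$. Joint continuity follows from convergence along arbitrary sequences, by a diagonal argument. With §2.3, this proves Theorem 1. ∎

## 5 Asymptotics Near the Regge Trajectory

**Theorem 6.** *For each $r\in(r_-,r_+)$ there is $c_0>0$ such that, as $t\to\infty$ and $\epsilon\downarrow0$,*
$$F(r,t)=\frac D2t+\frac{\pi^2}{3t}+O(e^{-c_0t}),\qquad \mathcal S\Big(r,\frac D2-\epsilon\Big)=2\pi\sqrt{\frac\epsilon3}+O\big(e^{-c_0/\sqrt\epsilon}\big).$$

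*Proof.* The first formula is preserved by (2.5), so assume $1\le r\le k-1$. For $|I|=krt$, put
$$\Xi(\eta,I)=\Lambda(\eta)-rt\eta+\int_I\log(1+e^s)\,ds-ts_I .$$
Equation (4.9) says that
$$\Phi(t)\le\Xi(\eta,I)-\int_{\mathbb R\setminus I}p_\eta$$
for all $\eta$ and $I$, with equality at the double point.

At the double point, $\zeta_\eta=-\sigma\le-Dt/2$ at the ends of $I$, while $\zeta_\eta$ reaches $\zeta_c$ inside $I$. By concavity, $|\zeta_\eta'|\ge(\sigma+\zeta_c)/krt$ off $I$, and this is bounded below for large $t$. So (4.7) gives $\int_{\mathbb R\setminus I}p_\eta=O(e^{-Dt/2r})$. Since $p_\eta\ge0$, we obtain
$$\Phi(t)=\min\Xi+O(e^{-Dt/2r}).$$

The minimum is attained at $e^\eta=e^{rt}-1$ and $e^{s_+}=(e^t-1)/(1-e^{-(kr-1)t})$. Its value is
$$\min\Xi=\frac D2t^2+\ell(t)+\ell(rt)+\ell\big((kr-1)t\big)-\ell(krt)=\frac D2t^2+\frac{\pi^2}3+O(e^{-t}).$$
This proves the first formula.

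For the second, minimize $\epsilon t+F(r,t)-Dt/2$. The term $F-Dt/2$ is nonincreasing and asymptotic to $\pi^2/3t$. So the minimizer has order $\epsilon^{-1/2}$, and the first formula applies there. ∎

At depth $n=\epsilon M^2$, the leading term is $2\pi\sqrt{cn/6}$ with $c=2$, for every $k$ and $r$. As a check, the coefficients of $\ell$ in (3.3) sum to $2$.

## Appendix A. Estimates for the Rod Gas

Here we prove Lemma 4. Suppose $\hbar L_\delta\le\epsilon'\le1$ and the rod $I$ starts at $s$. The bound $\dim\mathcal N_\delta\le CL_\delta^2$ gives
$$a_\delta(I)=e^{O(\epsilon'L_\delta)}\,u_\delta(1)\,e^{s\delta_1+\eta\delta_2}(1+e^s)^{-L_\delta}.\tag{A.1}$$
Also, $p_\eta$ varies by at most $\epsilon'$ along the rod.

**Part (a).** Fix a compact interval $H$ and $\epsilon>0$. For each $s\in H$, the sum in (4.6) exceeds $1$ at $P=P_\eta(s)-\epsilon$. By compactness, one finite subsum exceeds $1$ uniformly on $H$.

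Keep only these types, and let $\mathcal Z_H(s)$ be their partition function on $H\cap[s,\infty)$. For small $\hbar$, (4.5) and (A.1) give by downward induction
$$\mathcal Z_H(s)\ge c\,\exp\sum_{s'\in\hbar\mathbb Z\cap H,\ s'\ge s}\big(p_\eta(s')-\epsilon\big).$$
The constant $c>0$ is fixed by the boundedly many cells at the right end, and is independent of $\hbar$. So the gas on $H$ has free energy at least $\int_Hp_\eta-o(1)$.

Taking $H$ large and comparing with Proposition 3 gives $\Delta\ge0$. For the second assertion, place the given rod within $o(1)$ of an optimal interval, and fill the rest of $H$ in this way. Then use (4.8) and Proposition 3.

**Part (b).** By Proposition 3, configurations with $\hbar\sum\delta_2>K$ have total weight at most $e^{-K/\hbar}E(e^{\eta+1})$. For a suitable $K=K(\eta)$ this is less than half the total, and we discard them.

The remaining rods have $u_\delta(y)\le C^{\delta_2}$. Since $\delta_2/k\le\delta_1\le\delta_2+1$,
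$$a_\delta(I)\le\big(Ce^{-|s_I|/k}\big)^{\delta_2}.$$
Rods which miss $[-K',K']$ therefore contribute a factor at most
$$\exp\sum a_\delta(I)\le\exp\big(Ce^{-K'/k}/\hbar\big).$$
Choose $K'$ so that this is below $e^{\epsilon/4\hbar}$. All other rods lie in a fixed compact interval $H$.

Choose $\epsilon_1>0$ with $2\epsilon_1|H|<\epsilon/4$. At $P=P_\eta(s)+\epsilon_1$, the sum in (4.6) for the limiting cut is at most $e^{-\epsilon_1}$, and it is evaluated at $\zeta\le\zeta_c-kr\epsilon_1$. For the varying cuts, tameness and $\delta_2=(r+o(1))\delta_1+O(1)$ make the tail of the sum uniformly small on $H$. So that sum is eventually at most $1$ on $H$.

Call a rod *short* if $\hbar L_\delta\le\epsilon'$. Choose $\epsilon'$ so small that the errors in (A.1), and the variation of $p_\eta$, cost at most $e^{\epsilon_1L_\delta}$. Downward induction in (4.5) then bounds the partition function of short rods on any subinterval of $H$ by
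$$\exp\sum_{\text{cells}}(p_\eta+2\epsilon_1).$$

There are boundedly many long rods, so the number of their configurations is polynomial in $1/\hbar$. Take the configuration with the largest contribution. By (4.8), its intervals $I_i$ satisfy
$$\Lambda(\eta)\le\int_{\mathbb R}p_\eta+\sum_i\Big(\hbar\log u_{\delta^i}(y)+\frac1{kr}\int_{I_i}\zeta_\eta\Big)+\frac\epsilon2+o(1).$$
The $I_i$ do not overlap and $\zeta_\eta$ is concave. Hence the last integrals contribute at most $\Gamma(\eta,\sum t_i)+o(1)$. ∎

## Appendix B. Comparison of Betti Numbers

Here we prove Proposition 5. Assume $\mathcal N_\delta\ne\emptyset$, and put
$$r=N/M,\qquad \beta=\delta-e_1,\qquad \nu=(M,N)-\delta,\qquad \varepsilon=\nu+e_1 .$$
Then $\varepsilon+\beta=(M,N)$ and $0<\theta(\varepsilon)=-\theta(\beta)\le r$.

**A general representation.** We claim that for a general $W$ of dimension $\varepsilon$, all proper subrepresentations lie in $\mathcal F$.

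Consider a nonzero proper subrepresentation of dimension $\alpha$ with $\theta(\alpha)\ge0$, and put $\alpha'=\varepsilon-\alpha$. Since $\varepsilon_2<N$, coprimality gives $\theta(\alpha)>0$. Then $\theta(\alpha')<r$, which forces $\alpha'_1\le\alpha'_2$ and $\alpha_2'>0$. Therefore
$$\chi(\alpha,\alpha')<\alpha_1\alpha'_2(1+r-k)\le0 .$$
The variety of representations together with such a subrepresentation has dimension $\chi(\alpha,\alpha')$ plus that of the representation space. So a general $W$ has none. We fix such a $W$.

**Counting extensions.** Let $\mathcal N^W_\alpha$ classify surjections $Y\to W$ with $Y\in\mathcal T$ and with kernel in $\mathcal F$ of dimension $\alpha$. Define
$$G^\varepsilon=\Big(\sum_\alpha y^{-2\chi(\varepsilon,\alpha)}R_\alpha X^\alpha\Big)R^{-1}.$$
The sum in parentheses counts all surjections $Y\to W$ with kernel $K\in\mathcal F$.

If $\theta(Y)\ge0$, then $Y^{\mathcal T}\ne0$. Its image in $W$ is nonzero and lies in $\mathcal T$, so it is all of $W$. Thus the surjection is equivalent to the following data: a point $Y^{\mathcal T}\to W$ of some $\mathcal N^W_{\alpha'}$, and an extension $K$ of an object of $\mathcal F$ by its kernel. One recovers $Y$ by pushout. Hence
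$$G^\varepsilon_\alpha=y^{\chi(\alpha,\alpha)}[\mathcal N^W_\alpha]\qquad\text{for }\theta(\alpha)\ge-\theta(\varepsilon).\tag{B.1}$$
The same argument applies to the simple representation of dimension $e_1$. It gives
$$G^{e_1}_\alpha=y^{\chi(\alpha,\alpha)}[\mathcal N_{\alpha+e_1}]\qquad\text{for }\theta(\alpha)\ge-r .$$

**Positivity.** For any vector $\varepsilon$, put $m(\varepsilon)=\frac1k(k\varepsilon_1-\varepsilon_2,\ \varepsilon_1)$. Then $G^\varepsilon=X^{-m(\varepsilon)}RX^{m(\varepsilon)}R^{-1}$. Since $m$ is linear,
$$G^\varepsilon=\big(X^{-m(e_1)}G^\nu X^{m(e_1)}\big)\,G^{e_1}.\tag{B.2}$$

We control $G^\nu$ by the positivity argument for broken lines [18]. Conjugation by a factor $B_\rho$ of $R$ sends
$$X^m\longmapsto X^m\,\frac{B_\rho(y^{2n}X^\rho)}{B_\rho(X^\rho)},\qquad n=k(\rho_2m_1-\rho_1m_2).$$
If $m_2\ge0$ and $\theta(m)\ge0$, then $n\ge0$, so the ratio has nonnegative coefficients by (4.2). Conjugation never increases $\theta$. So every term of $RX^{m(\nu)}R^{-1}$ whose exponent has $\theta\ge0$ has nonnegative coefficients.

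Since $D\ge1$ and $\nu_1\ge2k^2$,
$$k\,\theta(m(\nu))=D\nu_1-r\theta(\delta)\ge2k^2-r^2>kr .$$
Thus $G^\nu_\alpha$ has nonnegative coefficients whenever $\theta(\alpha)\ge-r$. Only such terms of the two factors contribute to degree $\beta$ in (B.2), and $G^\nu_0=1$. We conclude that
$$[\mathcal N^W_\beta]\ge[\mathcal N_\delta]\quad\text{coefficientwise}.\tag{B.3}$$

**Cohomology.** A representation $Y\in\mathcal T$ of dimension $(M,N)$ is stable. Any nonzero map $Y\to W$ has image in $\mathcal T$, so it is surjective. Its kernel is a proper subrepresentation of $Y$, so it lies in $\mathcal F$. Therefore $\mathcal N^W_\beta$ is closed in the projective bundle $\mathbb P(\bigoplus_i\operatorname{Hom}(Y_i,W_i))$ over $\mathcal M_{M,N}$, and is projective.

It is also the free quotient of an open subset $O$ of a linear space, namely the pairs of a representation $K$ and an extension cocycle. The group is the semidirect product of $G=GL(K_1)\times GL(K_2)$ with the vector group $\bigoplus_i\operatorname{Hom}(W_i,K_i)$. So $\mathcal N^W_\beta$ is smooth and $H^*(\mathcal N^W_\beta)=H^*_G(O)$. In particular, (B.3) compares Betti numbers.

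For an open subset of a smooth variety, restriction is surjective onto the weight-$n$ part of $H^n$ [19, Cor. 3.2.17]. Apply this to finite-dimensional approximations of the Borel construction. Since $H^*(\mathcal N^W_\beta)$ is pure, it is generated by the Chern classes of the universal kernels $K_i$.

These are also the Chern classes of the $Y_i$, because $W$ is constant. The family $Y$ is the pullback of a universal representation on $\mathcal M_{M,N}$, twisted by one line bundle. Hence $H^*(\mathcal N^W_\beta)$ is a quotient of a polynomial ring over $H^*(\mathcal M_{M,N})$ in one variable of degree two. Together with (B.3), this proves the proposition. ∎
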